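# Independent iterates for relatively weakly mixing actions of arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krengel showed that a transformation is weakly mixing exactly when the partitions with infinitely many jointly independent iterates are dense. His theorem has been extended to free actions of amenable groups and, under a lower bound on the conditional measures of the atoms, to $\mathbb Z$-actions that are weakly mixing relative to a factor. We prove it for every action of every countable group, relative to every factor, and for countable partitions. No amenability, freeness, ergodicity or bound on the atoms is needed. For free actions the result holds for real random variables, with their conditional distributions preserved. Two examples show that the exceptional sets in our statements cannot be removed.

## 0. Introduction

Weak mixing is usually described in terms of asymptotic independence. Krengel [K] discovered that it can also be described in terms of exact independence. In this paper we show that his description is valid for all actions of countable groups, in both the absolute and the relative setting.

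Let a countable group $G$, with identity $e$, act on a standard probability space $(X,\mu)$ preserving $\mu$. A *partition* is a measurable map $P$ from $X$ to a countable alphabet, and $d(P,Q)=\mu\{P\ne Q\}$. We call $P$ *independent over* $K\subset G$ if the maps $P\circ k$, $k\in K$, are jointly independent. For a sequence $h_1,h_2,\dots$ in $G$ put
$$
IP(h_i)=\{e\}\cup\{h_{i_1}h_{i_2}\cdots h_{i_r}: i_1<i_2<\dots<i_r\}.
$$

**Theorem (Krengel).** *A $\mathbb Z$-action is weakly mixing if and only if, for every finite partition $P$ and $\epsilon>0$, some partition $Q$ with the distribution of $P$ and with $d(P,Q)<\epsilon$ is independent over an infinite set.*

Del Junco, Reinhold and Weiss [JRW] simplified the proof and obtained independence over the IP-set generated by a subsequence of any given mixing sequence. Begun and del Junco [BJ1] extended this to free actions of amenable groups. To our knowledge that is the widest class of actions treated so far.

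Now let $\pi:(X,\mu)\to(\Omega,\mathbb P)$ be a factor map, with disintegration $\mu=\int\mu_\omega\,d\mathbb P(\omega)$. We write $\operatorname{dist}_\omega$ and $d_\omega$ for distribution and distance with respect to $\mu_\omega$. Independence *at* $\omega$ means independence with respect to $\mu_\omega$. The action is *relatively weakly mixing* if every invariant function of the diagonal action on $(X\times X,\int\mu_\omega\times\mu_\omega\,d\mathbb P)$ is a function of $\omega$. This holds exactly when there is a *relatively mixing sequence* $(g_n)$ in $G$, that is, one for which
$$
\mu_\omega(B\cap g_n^{-1}C)-\mu_\omega(B)\,\mu_\omega(g_n^{-1}C)\to0\quad\text{in measure}
$$
for all measurable $B,C\subset X$.

Begun and del Junco [BJ2] proved two relative versions of Krengel's theorem. Both concern an ergodic $\mathbb Z$-action and a finite partition whose atoms have $\mu_\omega$-measure bounded below uniformly in $\omega$. In the first, $Q$ is close to $P$ on every fiber and is independent over a subsequence on most fibers. In the second, $d(P,Q)$ is small and independence holds on almost every fiber. They sketch how to drop ergodicity, in the second version at the price of changing the distribution on some fibers. They leave open whether $0$ can be included in the subsequence when the factor has periodic points.

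In the three theorems below, $G$, the action and the factor are arbitrary unless stated otherwise, and $(g_n)$ is a relatively mixing sequence. Unless almost all $\mu_\omega$ are point masses, the elements $h_i$ are distinct from each other and from $e$.

**Theorem 1.** *Let $P$ be a countable partition and $\epsilon>0$. There are a partition $Q$, a subsequence $h_1,h_2,\dots$ of $(g_n)$ and a measurable function $\iota:\Omega\to\{0,1,2,\dots\}$ with $\mathbb P\{\iota>0\}<\epsilon$ such that, with $h_0=e$, for almost every $\omega$:*

1. $\operatorname{dist}_\omega Q=\operatorname{dist}_\omega P$;
2. $d_\omega(P,Q)<\epsilon$;
3. *$Q$ is independent over $\{h_i:i\ge\iota(\omega)\}$ at $\omega$.*

So even on the exceptional fibers only finitely many iterates are lost. This cannot be improved, as a variant of the example in [BJ2] shows. Let $\theta$ be the shift on $\Omega=\{0,1\}^{\mathbb Z}$ with the fair-coin measure, and define
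$$T(\omega,y)=(\theta\omega,\theta^{\omega_0}y),\qquad P(\omega,y)=y_0$$
on $\Omega\times\Omega$. The system is ergodic, and $1,2,3,\dots$ is relatively mixing. Suppose $Q$ satisfies 1 and 2 with $\epsilon=1/4$. For $\omega$ in $B_m=\{\omega_0=\dots=\omega_{m-1}=0\}$ we have $P\circ T^m=P$ on the fiber, so $d_\omega(Q,Q\circ T^m)<1/2$. Independence would make this distance equal to $1/2$.

Hence $Q\circ T^n$ and $Q\circ T^{n+m}$ are dependent at almost every $\omega\in\theta^{-n}B_m$, and $\iota$ cannot be bounded. Moreover, if $0<h_1<h_2<\cdots$, then almost every $\omega$ lies in $\theta^{-h_i}B_{h_1}$ for some $i\ge2$. So independence over $IP(h_i)$ fails at almost every $\omega$. In particular, the remark in [BJ2] that Theorem 1 of that paper holds along IP-sets is not correct as stated.

If closeness is required only in the mean, we do obtain independence over an IP-set, and on almost every fiber.

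**Theorem 2.** *Let $P$ be a countable partition and $\epsilon>0$. There are a partition $Q$, a subsequence $(h_i)$ of $(g_n)$ and a set $E\subset\Omega$ with $\mathbb P(E)<\epsilon$ such that $d(P,Q)<\epsilon$, $\operatorname{dist}_\omega Q=\operatorname{dist}_\omega P$ for $\omega\notin E$, and $Q$ is independent over $IP(h_i)$ at almost every $\omega$.*

In general $E$ cannot be null, even for an ergodic action of an amenable group. Let the finitely supported permutations of $\mathbb N$ act on $X=\{0,1,2\}^{\mathbb N}$ with the uniform product measure, and let $\pi(x)_n=\min(x_n,1)$. The involutions exchanging $[1,n]$ with $[n+1,2n]$ form a relatively mixing sequence. Each $g$ acts as the identity over those $\omega$ that vanish on its support, a set of positive measure. There $Q$ is independent of $Q\circ g$ only if it is trivial. So $E$ has positive measure when $P(x)$ is the first nonzero coordinate of $x$.

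For free actions this obstruction disappears, and discreteness is not needed either.

**Theorem 3.** *Suppose that the action is essentially free, or that $G=\mathbb Z$. For every measurable $P:X\to\mathbb R$ and $\epsilon>0$ there are a measurable $Q:X\to\mathbb R$ and a subsequence $(h_i)$ of $(g_n)$ such that $\mu\{|P-Q|\ge\epsilon\}<\epsilon$ and, for almost every $\omega$, $\operatorname{dist}_\omega Q=\operatorname{dist}_\omega P$ and $Q$ is independent over $IP(h_i)$ at $\omega$.*

For integer-valued $P$ this is Theorem 2 with $E=\varnothing$. Theorems 1 and 3 contain the two theorems of [BJ2] and answer the question about $0$.

**Corollary.** *An action of a countably infinite group is relatively weakly mixing if and only if every finite partition is a $d$-limit of finite partitions, each independent over some infinite subset of $G$ at almost every $\omega$. In particular, Krengel's theorem holds for every action of every countably infinite group, and the infinite set may be taken to be an IP-set.*

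We add one group element at a time and correct approximate independence to exact independence, as in [JRW], [BJ1] and [BJ2]. We also borrow from [BJ2] the idea of repainting or trivializing exceptional fibers, and the use of uniform bounds for a finite family of linear maps. The correction itself is different. In those papers it is made by painting names on Rokhlin towers, which are not available here. We make it by erasing letters at random, and then remove the randomness exactly by a convexity argument.

Section 1 contains notation and the removal of randomness. In Section 2 we build a set with prescribed intersections of translates. Section 3 contains the correction, and Section 4 the proofs of the theorems and the Corollary.

## 1. Notation and Preliminaries

All sets and maps are Borel. Since $G$ is countable we discard invariant null sets freely. In particular we assume that $\mu_\omega$ is carried by $\pi^{-1}\omega$ and that $g\mu_\omega=\mu_{g\omega}$ for all $g$ and $\omega$. We regard $X$ and $\Omega$ as subsets of $\mathbb R$, which orders them linearly.

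If all $\mu_\omega$ are nonatomic, any subset of $X$ can be cut into $r$ pieces of equal $\mu_\omega$-measure for every $\omega$, by cutting at conditional quantiles.

**Lemma 1.** *Let $(g_n)$ be relatively mixing. Then almost every $\mu_\omega$ is nonatomic or a point mass. If all are nonatomic, then:*

(a) *$\mu_\omega\{x:kx=k'g_nx\}\to0$ in measure for all $k,k'\in G$;*

(b) *if $G=\mathbb Z$, the action is essentially free.*

**Proof.** An invariant set $B$ satisfies $\mu_\omega(B)=\mu_\omega(B)^2$. So the invariant function $x\mapsto\mu_{\pi x}\{x\}$ is almost surely constant on fibers, and $\mu_\omega$ is either nonatomic or uniform on $r$ points. Fix $r\ge2$, and let $B$ consist of the least atom of each $r$-point fiber. On these fibers $\mu_\omega(B\cap g^{-1}B)\in\{0,1/r\}$, while $\mu_\omega(B)\mu_\omega(g^{-1}B)=1/r^2$. Hence they form a null set.

For (a), cut $X$ into sets $B_1,\dots,B_r$ of conditional measure $1/r$. The set in question lies in $\bigcup_l(k^{-1}B_l\cap g_n^{-1}k'^{-1}B_l)$, whose $\mu_\omega$-measure tends in measure to $1/r$. Here $r$ is arbitrary.

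For (b), write the action as $T^n$ and fix $m\ge1$. The set $Y=\{x:T^mx=x\}$ is invariant, hence a union of fibers up to a null set. Pass to a subsequence with $g_n\equiv r\pmod m$. Take $B\subset Y$ of measure $1/2$ in these fibers, and $C=T^rB$. Then $T^{-g_n}C=B$, which contradicts mixing unless $Y$ is null. ∎

The point-mass fibers form an invariant set over which $Q=P$ satisfies all three theorems. *Until the proof of the Corollary we therefore assume that every $\mu_\omega$ is nonatomic.*

A countable family of functions on $X$ is *fiberwise finite* if, for each $\omega$, all but finitely many of them vanish $\mu_\omega$-almost everywhere. A partition is fiberwise finite if the indicators of its atoms are. For finite $K\subset G$ put $P^K(x)=(P(kx))_{k\in K}$. If $P$ is fiberwise finite, so is $P^K$.

The next lemma is a known conditional form of Lyapunov's convexity theorem; see [DWW] and [DE]. We include a proof, by the method of [L].

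**Lemma 2.** *Let $\Lambda$ be finite, let $f=(f_b)_{b\in\Lambda}:X\to\operatorname{Prob}(\Lambda)$, and let $\Phi$ be a fiberwise finite family of bounded real functions. There is $\xi:X\to\Lambda$ such that*
$$\int 1_{\{\xi=b\}}\,\phi\,d\mu_\omega=\int f_b\,\phi\,d\mu_\omega$$
*for all $b\in\Lambda$, $\phi\in\Phi$ and almost every $\omega$.*

**Proof.** Dividing $\Omega$ into countably many parts, we may assume that $\Phi=\{\phi_1,\dots,\phi_r\}$. The maps $f':X\to\operatorname{Prob}(\Lambda)$ having the same integrals $\int f'_b\phi_i\,d\mu_\omega$ as $f$ form a weak\* compact convex set. Let $f'$ be an extreme point.

If $f'$ is not almost everywhere a point mass, then $f'_a,f'_b\ge\eta>0$ on a set $Y$ of positive measure, for some $a\ne b$. Cut $Y$ into pieces $Y_0,\dots,Y_r$ of equal conditional measure. Choose measurably a nonzero solution $t(\omega)\in[-1,1]^{r+1}$ of the $r$ equations
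$$\sum_l t_l(\omega)\int_{Y_l}\phi_i\,d\mu_\omega=0.$$
The function $\eta\sum_l(t_l\circ\pi)1_{Y_l}$ can be added to $f'_a$ and subtracted from $f'_b$, or the reverse. This contradicts extremality. ∎

Given $f$ as above, attach to the points $y\in X$ independent random labels with laws $f(y)$. For finite $L\subset G$ and $b\in\Lambda^L$, let $\kappa_f(x,b)$ be the probability that $lx$ has label $b(l)$ for every $l\in L$. Note that a point $lx=l'x$ carries only one label.

The following lemma is an exact, relative counterpart of the theorem of Abért and Weiss [AW] that free actions approximately simulate independent labels.

**Lemma 3.** *For every such $f$ and $L$ and every fiberwise finite partition $R$, there is $\xi:X\to\Lambda$ such that*
$$
\mu_\omega\{x\in B:\xi^L(x)=b\}=\int_B\kappa_f(x,b)\,d\mu_\omega(x)
$$
*for all atoms $B$ of $R$, all $b\in\Lambda^L$ and almost every $\omega$.*

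**Proof.** Join two distinct points of $X$ if both lie in some set $Lx$. This Borel graph has bounded degree, and every such graph has a proper Borel coloring with finitely many colors [KST, Proposition 4.6]. Let $C$ be a color class, so that each $Lx$ contains at most one point of $C$.

Order $L$, and let $X_l$ be the set of $x$ for which $l$ is the first element with $lx\in C$. Outside $\bigcup_l X_l$, the quantity $\kappa_f(x,b)$ does not involve $f|_C$. On $X_l$ it has the form $f_{b(l)}(lx)\,\psi_{l,b}(x)$, where $\psi_{l,b}$ does not involve $f|_C$. Thus
$$
\int_{B\cap X_l}\kappa_f(x,b)\,d\mu_\omega(x)=\int f_{b(l)}\cdot\big((1_{B\cap X_l}\psi_{l,b})\circ l^{-1}\big)\,d\mu_{l\omega}.
$$
The functions $(1_{B\cap X_l}\psi_{l,b})\circ l^{-1}$ vanish off $C$ and form a fiberwise finite family. By Lemma 2 we can replace $f$ on $C$ by point masses without changing any of the integrals $\int_B\kappa_f(x,b)\,d\mu_\omega$. Do this for each color in turn. ∎

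We shall use partitions *with blanks*, that is, maps $Q:X\to A\cup\{*\}$, where $A$ is a countable set of letters and $*\notin A$. An *erasure* of $Q$ is obtained by replacing $Q$ with $*$ on some set. A *word* on a finite set $S\subset G$ is a map $\sigma:S\to A$; it contains no blanks. Put
$$
p_a(\omega)=\mu_\omega\{Q=a\},\qquad p_\sigma(\omega)=\prod_{k\in S}p_{\sigma(k)}(k\omega),\qquad [Q,\sigma]=\{x:Q^S(x)=\sigma\}.
$$
Then $Q$ is independent over $K$ at $\omega$ if and only if $\mu_\omega[Q,\sigma]=p_\sigma(\omega)$ for all words on subsets of $K$. We say that $Q$ is *good* over $K$ at $\omega$ if it is independent there and also
$$
\mu_\omega\{x:kx=k'x,\ Q(kx)\ne*\}=0\qquad\text{for all distinct }k,k'\in K. \tag{1}
$$
For free actions (1) is automatic.

**Lemma 4.** *Let $Q$ be a fiberwise finite partition with blanks, and let $K\ni e$ be finite. In both statements $S$ ranges over the subsets of $K$.*

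(a) *(Splitting.) There is $\xi:X\to\{0,1\}$ such that the partition $Q^+$, equal to $(Q,\xi)$ where $Q\neq*$ and blank elsewhere, satisfies $\mu_\omega\{Q^+=(a,b)\}=p_a(\omega)/2$ and is good over $S$ at $\omega$ whenever $Q$ is.*

(b) *(Filling.) Suppose that the action is free, $A$ is finite, and $p_a(\omega)=c(\omega)q_a(\omega)$ with $q(\omega)\in\operatorname{Prob}(A)$. The blanks can be replaced by letters so that the new partition has distribution $q(\omega)$ and is independent over $S$ at $\omega$ whenever $Q$ is.*

**Proof.** Apply Lemma 3 with $L=K$ and $R=Q^K$.

For (a) take $f=(1/2,1/2)$. If $Q$ is good over $S$ at $\omega$ and $\sigma$ is a word on $S'\subset S$, then by (1) the points $kx$, $k\in S'$, are distinct for $\mu_\omega$-almost every $x\in[Q,\sigma]$. So each choice of digits on $S'$ receives the fraction $2^{-|S'|}$ of $\mu_\omega[Q,\sigma]$.

For (b) take $f=q\circ\pi$, and replace the blanks by the values of $\xi$. At $\omega$, the variables $\xi\circ k$, $k\in K$, have laws $q(k\omega)$ and are independent of each other and of $Q^K$. Both assertions follow. ∎

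## 2. Building a set with prescribed intersections

For a finite set $K\ni e$ let
$$\mathcal H_K=\{Sx:\varnothing\ne S\subset K,\ x\in X\}.$$
This family of finite subsets of $X$ contains all singletons and is closed under passing to nonempty subsets. If points are kept independently with probability $c$, a set $D$ survives with probability $c^{|D|}$. We show that these probabilities can be perturbed at will on $\mathcal H_K$.

**Proposition 1.** *For $N\in\mathbb N$ and $0<c<1$ there is $\delta_0=\delta_0(N,c)\in(0,1)$ with the following property. Let $e\in K$, $|K|\le N$, let $\lambda:\mathcal H_K\to[1-\delta_0,1+\delta_0]$ be Borel, and let $R$ be a fiberwise finite partition. Then there is $W\subset X$ such that*
$$
\mu_\omega\{x\in B:Sx\subset W\}=\int_Bc^{|Sx|}\lambda(Sx)\,d\mu_\omega(x)
$$
*for all atoms $B$ of $R$, all nonempty $S\subset K$ and almost every $\omega$.*

**Proof.** We first construct a random set. A point $y$ belongs to $d(y)\le N'=N2^N$ members of $\mathcal H_K$. Put $s=c^{1/N'}$ and
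$$
r(D)=\prod_{\varnothing\ne F\subset D}\lambda(F)^{(-1)^{|D\setminus F|}}.
$$
By Möbius inversion, $\prod_{\varnothing\ne F\subset D}r(F)=\lambda(D)$. Choose $\delta_0$ so small that always $|r(D)-1|\le(1-s)^N$.

Take independent random subsets $W_D\subset D$, for $D\in\mathcal H_K$, as follows. If $|D|\ge2$, let
$$
\Pr(W_D=F)=s^{|F|}(1-s)^{|D\setminus F|}+(-1)^{|D\setminus F|}s^{|D|}(r(D)-1),\qquad F\subset D.
$$
These numbers are nonnegative and sum to $1$. Summing over supersets gives $\Pr(F\subset W_D)=s^{|F|}$ for $F\subsetneq D$, and $\Pr(W_D=D)=s^{|D|}r(D)$. If $D=\{y\}$, let
$$\Pr(y\in W_D)=c\,s^{1-d(y)}r(D).$$
This is at most $s(2-s)\le1$.

Keep a point $y$ if $y\in W_D$ for every $D\ni y$. For $D\in\mathcal H_K$, the probability that all points of $D$ are kept is
$$
\prod_{D'}\Pr(D\cap D'\subset W_{D'})=\prod_{y\in D}\big(s^{d(y)-1}\,c\,s^{1-d(y)}\big)\prod_{\varnothing\ne D'\subset D}r(D')=c^{|D|}\lambda(D). \tag{2}
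$$

Now we remove the randomness. Every member of $\mathcal H_K$ containing $y$ lies in $Ly$, where $L=KK^{-1}$. Give $y$ the label
$$
\xi(y)=\{l\in L: ly\in D\setminus W_D\text{ for some }D\in\mathcal H_K\text{ with }\min D=y\}.
$$
These labels are independent, take finitely many values, and have laws that depend measurably on $y$. A point $z$ is kept exactly when
$$l\notin\xi(l^{-1}z)\quad\text{for all }l\in L.$$
So whether $Sx$ is kept is a fixed function of $\xi^{L^{-1}K}(x)$.

Apply Lemma 3, with the set $L^{-1}K$, to replace the random labels by a measurable map $\xi$. Define $W$ from this map by the same rule. The conclusion follows from (2). ∎

## 3. Exact independence by erasure

**Proposition 2.** *For $N\in\mathbb N$ and $\alpha,\epsilon\in(0,1)$ there is $\delta=\delta(N,\alpha,\epsilon)>0$ with the following property. Let $e\in K$, $|K|\le N$, let $\omega\mapsto K(\omega)\subset K$ be measurable, and let $Q$ be a fiberwise finite partition with blanks. Assume that for every $\omega$:*

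(H1) *$p_a(k\omega)\in\{0\}\cup[\alpha,1]$ for all $a\in A$ and $k\in K(\omega)$;*

(H2) *$|\mu_\omega[Q,\sigma]-p_\sigma(\omega)|\le\delta$ for all words on subsets of $K(\omega)$;*

(H3) *$\mu_\omega\{x:kx=k'x,\ Q(kx)\ne*\}\le\delta$ for distinct $k,k'\in K(\omega)$.*

*Then there are an erasure $Q'$ of $Q$ and a set $E$ with $\mathbb P(E)<\epsilon$ such that*
$$\mu_\omega\{Q'=a\}=(1-\alpha)p_a(\omega)$$
*for all $a\in A$ and almost every $\omega$, and $Q'$ is good over $K(\omega)$ at almost every $\omega\notin E$.*

One finite subset of $X$ may carry several different words, so the equations to be solved may be linearly dependent. If the action is not free, they may also be almost dependent. We deal with this by sorting the finite subsets into types and erasing the rare types altogether.

**Proof.** *Step 1. Types and weights.* A *constraint* is a pair $i=(\omega,\sigma)$, where $\sigma$ is a word on a set $S\subset K(\omega)$ with $|S|\ge2$ and $p_\sigma(\omega)>0$. By (H1) there are at most $(1+1/\alpha)^N$ constraints at each $\omega$.

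The *shadow* of $i$ is the multiset
$$u=\{(k\omega,\sigma(k)):k\in S\}$$
in $\Omega\times A$. Let $I(u)$ be the set of constraints with shadow $u$. Fix a point $\omega_u\in\Omega$ occurring in $u$. Every constraint in $I(u)$ has $\omega\in K^{-1}\omega_u$, so
$$|I(u)|\le M:=N\lceil1+1/\alpha\rceil^N.$$
The number $z(u)=p_\sigma(\omega)$ is the same for all constraints in $I(u)$, and $z(u)\ge\alpha^N$.

For a constraint $i$ put
$$X_i=\{x\in[Q,\sigma]:\pi x=\omega,\ |Sx|=|S|\}.$$
Let $\mathcal D(u)$ be the family of sets $Sx$ with $i\in I(u)$ and $x\in X_i$. A set $D\in\mathcal D(u)$ determines $u$, as the multiset $\{(\pi y,Q(y)):y\in D\}$. The *type* of $D$ is the nonzero vector $n(D)\in\{0,\dots,N\}^{I(u)}$ given by
$$
n_i(D)=\#\{x\in X_i:Sx=D\}.
$$

Let $m$ be the number of entries of $u$ with first coordinate $\omega_u$. Define a measure $\nu_u$ on $\mathcal D(u)$ by
$$
\int\phi\,d\nu_u=\frac1m\int\sum_{D\in\mathcal D(u),\,D\ni y}\phi(D)\,d\mu_{\omega_u}(y).
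$$
For $i=(\omega,\sigma)\in I(u)$ and bounded $\phi$ we have
$$
\int_{X_i}\phi(Sx)\,d\mu_\omega(x)=\int\phi(D)\,n_i(D)\,d\nu_u(D). \tag{3}
$$
Indeed, for $y\in\pi^{-1}\omega_u$,
$$\sum_{D\ni y}\phi(D)n_i(D)=\sum_{k\in S}1_{X_i}(k^{-1}y)\,\phi(Sk^{-1}y).$$
Only the $m$ elements $k$ with $k\omega=\omega_u$ contribute, and each of these terms integrates to the left side of (3).

The *weight* of a type $v$ is $w(u,v)=\nu_u\{D:n(D)=v\}$. By (3),
$$v_i\,w(u,v)=\mu_\omega\{x\in X_i:n(Sx)=v\}.$$
We enumerate each $I(u)$ using a fixed Borel linear order on the constraints. Types are then vectors in $\mathbb R^{|I(u)|}$, and the last formula shows that the weights are Borel.

*Step 2. Constants.* There are only finitely many sets $\mathcal V\subset\{0,\dots,N\}^l$ with $l\le M$. Write $\mathbf 1=(1,\dots,1)$ and use the maximum norm. There are therefore $\gamma,C_2>0$, depending only on $N$ and $\alpha$, such that for each such $\mathcal V$:

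(L1) if $\mathbf 1$ is at distance less than $\gamma$ from $\operatorname{span}\mathcal V$, then $\mathbf 1\in\operatorname{span}\mathcal V$;

(L2) every $b\in\operatorname{span}\mathcal V$ can be written as $\sum_{v\in\mathcal V}t_vv$, with $t_v$ linear in $b$ and $|t_v|\le C_2\|b\|$.

Put
$$c=1-\alpha,\quad \delta_0=\delta_0(N,c),\quad C_0=M(N+1)^M,\quad C_1=N^2(1+C_0),\quad C=NC_1+1.$$
Choose $\rho\in(0,1)$ so small that
$$
C\rho<\gamma\alpha^N,\qquad 2C\rho\le\alpha\delta_0,\qquad 2CC_2\rho\le\delta_0. \tag{4}
$$
Take an integer $J>C_0/\epsilon$ and set $\delta=\rho^{J+1}$.

*Step 3. A gap between the weights.* For $1\le j\le J$, let $E_j$ be the set of $\omega$ having a constraint whose shadow has a weight in $[\rho^{j+1},\rho^j)$. At most $C_0$ weights are associated in this way with one $\omega$, so $\sum_j\mathbb P(E_j)\le C_0$. Fix $j$ with $\mathbb P(E_j)<\epsilon$, and put $E=E_j$ and $\tau=\rho^{j+1}$. Then $\delta\le\tau\le\rho$.

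Call a type $v$ for a shadow $u$ *light* if $w(u,v)<\tau$, and *heavy* if $w(u,v)\ge\tau/\rho$. Call $u$ *regular* if each of its types is light or heavy. All constraints at points $\omega\notin E$ have regular shadows.

*Step 4. The first erasure.* Let $Z$ be the union of all sets $D$ of light type, for all shadows, together with the set
$$
\{kx: kx=k'x\text{ for distinct }k,k'\in K(\pi x),\ Q(kx)\ne*\}.
$$
In any fiber the latter set has measure at most $N^2\delta$, by (H3).

A point over $\omega'$ in a set of light type has the form $kx$, where $k\in K$, $x\in X_i$ for some constraint $i$ at $k^{-1}\omega'$, and $Sx$ has light type. For fixed $k$ and $i$ these points have measure
$$\sum_{v\text{ light}}v_iw(u,v)\le N(N+1)^M\tau.$$
Consequently
$$
\mu_{\omega'}(Z)\le C_1\tau\qquad\text{for all }\omega'. \tag{5}
$$
Also, $Z$ meets only fibers over points $k\omega$ with $k\in K(\omega)$, where (H1) applies.

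Let $Q_1$ be $Q$ erased on $Z$. Then $Q_1$ and all its erasures satisfy (1) for $K(\omega)$ at every $\omega$. For a constraint $i$, the part of $[Q_1,\sigma]$ over $\omega$ is $\{x\in X_i:Sx\cap Z=\varnothing\}$. Put
$$w_1(u,v)=\nu_u\{D:n(D)=v,\ D\cap Z=\varnothing\}.$$
By (3) and (5),
$$
\mu_\omega[Q_1,\sigma]=\sum_vw_1(u,v)v_i,\qquad \sum_v\big(w(u,v)-w_1(u,v)\big)v_i\le NC_1\tau .
$$
Every type has some coordinate $v_i\ge1$, so $w_1\ge w-NC_1\tau$. Hence $w_1=0$ for light types and, by (4), $w_1\ge\tau/(2\rho)$ for heavy types.

By (5), $\mu_\omega[Q_1,\sigma]$ differs from $\mu_\omega[Q,\sigma]$ by at most $NC_1\tau$. Together with (H2) this gives, for regular $u$,
$$
\Big\|z(u)\mathbf 1-\sum_{v\text{ heavy}}w_1(u,v)\,v\Big\|\le C\tau .
$$
Divide by $z(u)\ge\alpha^N$. By (4) and (L1), $\mathbf 1$ lies in the span of the heavy types. By (L2) there are numbers $t(u,v)$, Borel in $u$, such that
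$$
z(u)\mathbf 1=\sum_{v\text{ heavy}}\big(w_1(u,v)+t(u,v)\big)v,\qquad \frac{|t(u,v)|}{w_1(u,v)}\le2CC_2\rho\le\delta_0. \tag{6}
$$

*Step 5. The second erasure.* Define $\lambda$ on $\mathcal H_K$ as follows.

- If $u$ is regular and $D\in\mathcal D(u)$ has heavy type $v$, let $\lambda(D)=1+t(u,v)/w_1(u,v)$.
- If $Q_1(y)=a\in A$ and $p_a(\pi y)>0$, let $\lambda(\{y\})=p_a(\pi y)/\mu_{\pi y}\{Q_1=a\}$.
- In all other cases let $\lambda=1$.

In the second case the ratio is $1$ on fibers that miss $Z$. On the other fibers it lies between $1$ and $1+2C_1\tau/\alpha$, by (H1), (4) and (5). Thus $|\lambda-1|\le\delta_0$ everywhere.

Apply Proposition 1 with $R=Q_1^K$, and let $Q'$ be $Q_1$ erased outside $W$. Taking $S=\{e\}$ gives $\mu_\omega\{Q'=a\}=c\,p_a(\omega)$. For a constraint $i=(\omega,\sigma)$ with $\omega\notin E$, (3) and (6) give
$$
\mu_\omega[Q',\sigma]=c^{|S|}\int_{[Q_1,\sigma]}\lambda(Sx)\,d\mu_\omega
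=c^{|S|}\sum_{v\text{ heavy}}\big(w_1(u,v)+t(u,v)\big)v_i=c^{|S|}p_\sigma(\omega).
$$
The identity $\mu_\omega[Q',\sigma]=c^{|S|}p_\sigma(\omega)$ also holds for words of length one, and for words with $p_\sigma(\omega)=0$. So $Q'$ is good over $K(\omega)$ at almost every $\omega\notin E$. ∎

## 4. Relatively independent iterates

The mixing sequence now supplies the hypotheses of Proposition 2.

**Lemma 5.** *Let $Q$ be a fiberwise finite partition with blanks and let $K\ni e$ be finite. Let $K'\subset K$, and let $\omega\mapsto S(\omega)\subset K$ be measurable. Suppose that, at every $\omega$, $Q$ is good over $K'$ and good over $S(\omega)$. Let $\epsilon\in(0,1)$, and let $\beta:\Omega\to(0,1)$ be measurable.*

*For all large $n$ the element $g=g_n$ satisfies $K\cap Kg=\varnothing$, and there are an erasure $Q'$ of $Q$ and a set $E$ with $\mathbb P(E)<\epsilon$ such that:*

(a) *$\mu_\omega\{Q'=a\}=c(\omega)p_a(\omega)$ for all $a\in A$, where $1-\beta(\omega)\le c(\omega)\le1$;*

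(b) *$Q'$ is good over $S(\omega)\cup K'g$ at every $\omega\notin E$.*

**Proof.** Choose $\alpha\in(0,1)$ so small that
$$
\Omega_0=\{\omega:\beta(\omega)\ge\alpha,\ p_a(\omega)\in\{0\}\cup[\alpha,1]\text{ for all }a\}
$$
has complement of measure less than $\epsilon/(6|K|)$. Let $\delta=\delta(2|K|,\alpha,\epsilon/3)$.

With $B,C$ ranging over the atoms of $Q^K$, the function
$$
\sum_{B,C}\big|\mu_\omega(B\cap g_n^{-1}C)-\mu_\omega(B)\mu_\omega(g_n^{-1}C)\big|
$$
tends to $0$ in $L^1(\mathbb P)$. Indeed, each term does, and the terms involving an atom outside a given finite family have total integral at most four times the measure of the union of those atoms.

By this and Lemma 1(a), for large $n$ we have $K\cap Kg=\varnothing$, and there is a set $E'$ of measure less than $2\epsilon/3$ outside which the following hold:

- the sum above is at most $\delta$;
- $\mu_\omega\{x:kx=k'gx\}\le\delta$ for all $k,k'\in K$;
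- $k\omega\in\Omega_0$ for all $k\in K\cup Kg$.

Put $K(\omega)=S(\omega)\cup K'g$ for $\omega\notin E'$, and $K(\omega)=\varnothing$ for $\omega\in E'$. The set defined by a word on a subset of $S(\omega)\cup K'g$ has the form $[Q,\sigma]\cap g^{-1}[Q,\sigma']$, where $\sigma$ and $\sigma'$ are words, possibly empty, on subsets of $S(\omega)$ and $K'$. Since $Q$ is good over $S(\omega)$ at $\omega$ and over $K'$ at $g\omega$, the hypotheses (H1)–(H3) hold.

Apply Proposition 2 to the set $K\cup Kg$, and add $E'$ to its exceptional set. Finally, restore the original $Q$ over $\Omega\setminus\Omega_0$. This does not affect (b), and it gives (a) with $c=1-\alpha$ on $\Omega_0$ and $c=1$ elsewhere. ∎

**The construction.** Let $P_0:X\to A$ be a fiberwise finite partition without blanks, with distribution $p^0(\omega)$. Let $\epsilon\in(0,1)$ and $\beta:\Omega\to(0,1)$ be given. Start with $Q_0=P_0$, $h_0=e$ and $K_0=\{e\}$.

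At stage $j\ge1$, split $Q_{j-1}$ by Lemma 4(a) with $K=K_{j-1}$. Then apply Lemma 5 with $K=K_{j-1}$ and with $4^{-j}\epsilon$ and $2^{-j}\beta$ in place of $\epsilon$ and $\beta$. This gives an element $h_j$, which we take later in $(g_n)$ than the previous choices, an exceptional set $E_j$, and a partition with blanks whose letters lie in $A\times\{0,1\}^j$. There is one version of this stage for each theorem.

(I) Put $\iota_0=0$. Use $K'=\{e\}$ and $S(\omega)=\{h_i:\iota_{j-1}(\omega)\le i\le j-1\}$. Let $Q_j$ be the resulting partition and $K_j=\{h_0,\dots,h_j\}$. Put $\iota_j=j$ on $E_j$ and $\iota_j=\iota_{j-1}$ elsewhere. Goodness over a singleton is automatic, so $Q_j$ is good over $\{h_i:\iota_j(\omega)\le i\le j\}$ at every $\omega$. By the Borel–Cantelli lemma $\iota_j$ stabilizes almost everywhere. Its limit $\iota$ satisfies $\mathbb P\{\iota>0\}<\epsilon$.

(II) Use $K'=S(\omega)=K_{j-1}$ and put $K_j=K_{j-1}\cup K_{j-1}h_j$. Obtain $Q_j$ by erasing, in addition, all fibers over $K_jE_j$. This set has measure less than $2^{-j}\epsilon$. Then $Q_j$ is good over $K_j$ at every $\omega$. Indeed, at $\omega\in E_j$ all the variables $Q_j\circ k$, $k\in K_j$, are blank, and at other $\omega$ we have only replaced some independent variables by constants. Note that $\bigcup_jK_j=IP(h_i)$.

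(III) Suppose that the action is free, $A$ is finite and $\beta$ is constant. Proceed as in (II), and then fill the blanks by Lemma 4(b), with $K=K_j$ and with $q(\omega)$ the product of $p^0(\omega)$ and the uniform measure on $\{0,1\}^j$. The resulting $Q_j$ has no blanks and is independent over $K_j$ at every $\omega$.

In each version
$$\mu_\omega\{Q_j=(a,b)\}=c_j(\omega)\,p^0_a(\omega)\,2^{-j}\qquad(a\in A,\ b\in\{0,1\}^j),$$
with $c_j$ nonincreasing in $j$. Let $c=\lim c_j$. In (I) we have $c\ge1-\beta$. In (II) we have $c\ge1-\beta$ outside $E=\bigcup_jK_jE_j$ and $c=0$ on $E$, where $\mathbb P(E)<\epsilon$. In (III) we have $c=1$.

In (I) and (II), $Q_j(x)$ is either blank or $Q_{j-1}(x)$ followed by one digit, and blanks persist. In (III), $Q_j(x)$ is $Q_{j-1}(x)$ followed by one digit outside a set of measure at most $2^{-j}(\beta+\epsilon)$. So in every case there is a map
$$Q_\infty:X\to(A\times\{0,1\}^{\mathbb N})\cup\{*\}$$
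such that, for each $m$ and almost every $x$, the truncations of $Q_j(x)$ and $Q_\infty(x)$ to $m$ digits agree for large $j$.

Joint distributions of finitely many iterates of these truncations converge at almost every $\omega$. Hence $Q_\infty$ is independent at almost every $\omega$, over $\{h_i:i\ge\iota(\omega)\}$ in (I), and over $IP(h_i)$ in (II) and (III). Reading the digits as a binary expansion of a number in $[0,1]$, we have
$$
\operatorname{dist}_\omega Q_\infty=c(\omega)\,p^0(\omega)\times\mathrm{Leb}+(1-c(\omega))\,\delta_* . \tag{7}
$$
In (I) and (II), the first coordinate of $Q_\infty$ equals $P_0$ wherever $Q_\infty\ne*$. In (III) it equals $P_0$ outside a set of measure at most $\beta+\epsilon$.

Finally, any measurable function of the form $Q(x)=\psi_{\pi x}(Q_\infty(x))$ inherits the independence of $Q_\infty$, because $Q(kx)=\psi_{k\omega}(Q_\infty(kx))$ on the fiber over $\omega$. It remains to choose $P_0$, $\beta$ and $\psi$.

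**Proof of Theorem 1.** We may assume that $\epsilon<1$ and that $P$ takes values in $\{0,1,2,\dots\}$. Write $p_a=\mu_\omega\{P=a\}$. Let $b=b(\omega)$ be the least letter with $p_b>0$, and let $m=m(\omega)$ be least with $\sum_{a\ge m}p_a<\epsilon/2$. Then $b<m$. Run version (I) with
$$P_0=\min(P,m\circ\pi),\qquad \beta=\epsilon p_b/4.$$

Since $1-c\le\beta<p_b$, the number $t=(p_b-1+c)/(cp_b)$ lies in $[0,1]$. Put
$$
\psi_\omega(*)=b,\qquad\psi_\omega(b,u)=b\ \text{ for }u\le t,\qquad\psi_\omega(a,u)=a\ \text{ for }a<m,\ a\ne b.
$$
By (7), this gives $b$ exactly the mass $p_b$, and gives each other letter $a$ mass at most $p_a$.

The values not yet assigned are $(b,u)$ with $u>t$, and $(m,u)$ with $u\in[0,1]$. They carry a nonatomic measure of total mass
$$
(1-c)(1-p_b)+c\sum_{a\ge m}p_a<\beta+\epsilon/2 .
$$
This mass equals the sum of the amounts still missing from the letters. Cut these values into consecutive intervals whose masses are those amounts, and define $\psi_\omega$ on them accordingly.

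Then $\operatorname{dist}_\omega Q=\operatorname{dist}_\omega P$. The partitions $P$ and $Q$ differ only where $Q_\infty$ is blank or takes one of the values just assigned. So $d_\omega(P,Q)<2\beta+\epsilon/2\le\epsilon$. ∎

**Proof of Theorem 2.** Use version (II), with the same $P_0$ and $\beta$. For $\omega\notin E$ define $\psi_\omega$ as above, and for $\omega\in E$ put $\psi_\omega\equiv b(\omega)$. The distribution is preserved outside $E$, and $d(P,Q)<2\epsilon$. Replacing $\epsilon$ by $\epsilon/2$ finishes the proof. ∎

**Proof of Theorem 3.** By Lemma 1(b) we may assume that the action is free, and we may take $\epsilon<1$. Divide $\mathbb R$ into finitely many Borel sets $I_a$, $a\in A$, all but one of diameter less than $\epsilon$, such that $P$ lies in the remaining one with probability less than $\epsilon/3$. Let $P_0(x)=a$ when $P(x)\in I_a$. Run version (III) with both parameters equal to $\epsilon/3$.

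Let $u\mapsto\psi_\omega(a,u)$ be the quantile function of the $\mu_\omega$-distribution of $P$ conditioned on $P\in I_a$. By (7), $\operatorname{dist}_\omega Q=\operatorname{dist}_\omega P$. Outside a set of measure less than $\epsilon$, the values $P(x)$ and $Q(x)$ lie in the same set $I_a$ of diameter less than $\epsilon$. ∎

**Proof of the Corollary.** For completeness we first recall the standard argument that relative weak mixing is equivalent to the existence of a relatively mixing sequence. Inner products are taken in the relative product, and $\bar F$ denotes the conditional expectation of $F$ given $\omega$.

Suppose the action is relatively weakly mixing. Take bounded real functions $f_1,\dots,f_r$ on $X$ with zero integral on every fiber, and put $F=\sum_if_i\otimes f_i$. The element of least norm in the closed convex hull of the orbit of $F$ is invariant, so it is a function of $\omega$. Its conditional expectation is zero, so it vanishes. Therefore the nonnegative quantity
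$$
\langle F\circ g,F\rangle=\sum_{i,j}\int\Big(\int f_j\,(f_i\circ g)\,d\mu_\omega\Big)^2d\mathbb P(\omega)
$$
has infimum $0$ over $g\in G$. Apply this to the conditionally centered indicators of the first $r$ members of a dense sequence of sets. Letting $r\to\infty$ gives a relatively mixing sequence.

Conversely, along such a sequence
$$\langle F\circ g_n,F'\rangle-\langle\bar F\circ g_n,\bar F'\rangle\to0$$
for products $F,F'$ of bounded functions, and hence for all $F,F'\in L^2$. For invariant $F=F'$ this gives $\|F\|=\|\bar F\|$, so $F=\bar F$.

The density assertion now follows from Theorem 2, whose proof introduces no new letters. If almost all fibers are points, every partition is independent over all of $G$ at almost every $\omega$. When $\Omega$ is a single point and $\epsilon<1$, the set $E$ is empty, so the distribution is preserved.

For the converse, take an increasing sequence of finite partitions $P_n$ generating the $\sigma$-algebra. Choose $Q_n$ with $d(P_n,Q_n)<1/n$ that is independent, at almost every $\omega$, over a pair of distinct elements $k_n,k_n'$. Then $Q_n$ is independent over $\{e,g_n\}$ at almost every $\omega$, where $g_n=k_n'k_n^{-1}$. Every measurable set is a limit of unions of atoms of $Q_n$, so $(g_n)$ is relatively mixing. ∎
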